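\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Irr}{\widehat{\mathbb{G}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\AL}{A^{(\Lambda)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dq}{\mathrm{dist}^{\mathrm{q}}}
\newcommand{\dop}{\mathrm{dist}^{\mathrm{op}}}

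\title{Peter--Weyl Truncations beyond Coamenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Peter--Weyl truncations of an arbitrary compact quantum group to converge in quantum Gromov--Hausdorff distance. Under this condition, finite truncations converge in complete Gromov--Hausdorff distance exactly when the reduced function algebra is exact. In the coamenable case we remove the remaining hypotheses of Leimbach's convergence theorem, and we show that the validity of that theorem for all bi-invariant regular Lip-norms characterizes coamenability. For the Lip-norms given by any positive power of the word length, we prove complete convergence for all hyperbolic groups and for the free orthogonal quantum groups. Rapid decay does not suffice: for a suitable word length on $\mathbb{F}_3\times\mathbb{F}_3\times\mathbb{Z}/2$, the radii of the truncations grow exponentially.
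\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connes and van Suijlekom \cite{CvS21} proposed to model a geometry seen at finite resolution by compressing its algebra with a spectral projection. This produces an operator system, and one wants to know whether it approaches the original algebra as the resolution grows. Closeness is measured by Rieffel's quantum Gromov--Hausdorff distance $\dq$ \cite{Rie04}, or by the operator distance $\dop\ge\dq$, which equals Kerr's complete distance \cite{Ker03,KL09}.

For a compact quantum group $\G$ with reduced function algebra $A$, the natural projections $P_\Lambda$ come from the Peter--Weyl decomposition. Extending work on compact groups \cite{GEvS23}, Leimbach \cite[Theorem 7.13]{Lei24} proved the following. If $\G$ is coamenable and $L$ is a bi-invariant regular Lip-norm, then the systems $P_\Lambda AP_\Lambda$, with the Lip-norms induced in the sense of Li \cite{Li09}, converge to $(A,L)$ in $\dop$ along every exhausting join semilattice. Toyota \cite{Toy23} had shown convergence in $\dq$ for groups of polynomial growth, with Lip-norms given by a high power of the word length. Peng and Wang \cite{PW26} and Peng \cite{Pen26} recently treated further Lip-norms coming from length functions. All these results require coamenability, so they exclude free groups and free quantum groups. For other approximation schemes see \cite{Rie23,CGH26}.

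Here $\G$ is arbitrary. Our main result, Theorem~\ref{thm:main}, applies to any family of Lip-norms on the truncations for which compression is contractive. It says that convergence in $\dq$ is equivalent to a tail condition, and that for finite truncations convergence in $\dop$ is equivalent to the tail condition together with exactness of $A$.

This settles the role of each hypothesis in Leimbach's theorem. For coamenable $\G$, invariance on one side is enough, and neither regularity nor the semilattice condition need be assumed. Without any invariance, the truncations of a regular Lip-norm converge to its average (Theorem~\ref{thm:coamenable}). On the other hand, for \emph{every} non-coamenable $\G$ with separable $A$, the conclusion fails for some bi-invariant regular Lip-norm (Theorem~\ref{thm:converse}). For $O_N^+$ with $N\ge3$, it fails for all lower semicontinuous ones. Yet every countable group has a Lip-norm for which Leimbach's truncations converge in $\dq$, and they converge in $\dop$ precisely when the group is exact (Example~\ref{ex:groups}).

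Lip-norms of Toyota's type behave better. Every $\G$ with separable $A$ has one whose truncations converge (Corollary~\ref{cor:every}). For hyperbolic groups and for $O_N^+$, every positive power of the length gives convergence in $\dop$ (Theorem~\ref{thm:hyperbolic}). One would expect the same for high powers on all groups with rapid decay. We show that this is false, and that convergence can depend on the generating set (Theorem~\ref{thm:RD}).

The earlier proofs invert the compression approximately by a slice map, which needs states on $A$ close to the counit. We separate the two tasks of that map. Lipschitz elements are lifted by a compactness argument, while norms are compared through a completely positive map that need not take values in $A$. The second step builds on the link between exactness and approximation by \emph{some} matricial operator systems, found by Kerr and Li \cite{Ker03,KL09}. Ultraproducts of Lip-normed spaces were used in \cite{GI06}, and finite dimensional approximation at all matrix levels in \cite{Kaa23}. Our convergence results are qualitative, and we do not address rates.

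Section~\ref{sec:CQG} fixes notation, and Section~\ref{sec:CQMS} compares compressions in the two distances. The main theorem is proved in Section~\ref{sec:PW}. We apply it to induced Lip-norms in Section~\ref{sec:induced} and to Lip-norms given by multipliers in Section~\ref{sec:mult}.

\section{Compact quantum groups}\label{sec:CQG}

We refer to \cite{NT13} for compact quantum groups and to \cite{BO08} for unital completely positive (ucp) maps, nuclearity and exactness. Tensor products are spatial. We use that a $\mathrm{C}^*$-algebra $A\subseteq\cB(H)$ is exact if and only if the inclusion is a nuclear map, and that the completely bounded approximation property implies exactness.

Throughout, $\G$ is a compact quantum group with reduced function algebra $A\subseteq\cB(H)$, where $H=\mathrm{L}^2(\G)$. The comultiplication is $\Delta$ and the Haar state is $h$. Let $\Irr$ be the set of classes of irreducible corepresentations. For $\gamma\in\Irr$, let $\cA_\gamma$ be the span of its matrix coefficients. We put $\cA_F=\bigoplus_{\gamma\in F}\cA_\gamma$ and $\cA=\cA_{\Irr}$. The quantum group is \emph{coamenable} if the universal completion $A_{\mathrm u}$ of $\cA$ equals $A$. In that case the counit $\epsilon$ is a state on $A$. For the dual of a discrete group $\Gamma$ we have $A=\mathrm{C}^*_{\mathrm r}(\Gamma)$, $\Irr=\Gamma$ and $\cA_g=\mathbb{C}\lambda_g$.

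By the orthogonality relations, the projection onto $\cA_\gamma$ has the form
\[
\Pi_\gamma=(\id\otimes\omega_\gamma)\Delta=(\omega_\gamma\otimes\id)\Delta
\]
with $\omega_\gamma\in A^*$. These projections separate the points of $A$, and they commute with all slice maps $(\mu\otimes\id)\Delta$ and $(\id\otimes\mu)\Delta$. For finite $F$ we write $\Pi_F=\sum_{\gamma\in F}\Pi_\gamma$.

For nonempty $\Lambda\subseteq\Irr$, let $P_\Lambda$ be the projection onto the closure $H_\Lambda$ of $\cA_\Lambda$ in $H$. Set $\tau_\Lambda(T)=P_\Lambda TP_\Lambda$ and $\AL=\tau_\Lambda(A)\subseteq\cB(H_\Lambda)$. The next result does not need coamenability.

\begin{proposition}[{\cite[Proposition 7.4]{Lei24}}]\label{prop:coactions}
There are unital complete isometries $\alpha:\AL\to\AL\otimes A$ and $\beta:\AL\to A\otimes\AL$ with $\alpha\tau_\Lambda=(\tau_\Lambda\otimes\id)\Delta$ and $\beta\tau_\Lambda=(\id\otimes\tau_\Lambda)\Delta$.
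\end{proposition}

If $\Lambda$ is finite, Frobenius reciprocity shows that $\tau_\Lambda(\cA_\gamma)=0$ for all $\gamma$ outside a finite set $F$. A state $\mu=\phi\circ\tau_\Lambda$, with $\Lambda$ finite and $\phi$ a state of $\AL$, is called \emph{liftable}. Both of its slice maps take values in $\cA_F$.

A net $\cL$ of nonempty subsets of $\Irr$ is \emph{exhausting} if every $\gamma$ eventually belongs to $\Lambda$, that is, if $P_\Lambda\to1$ strongly. No monotonicity is required. Write $\|x\|_\circ$ for the distance from $x$ to the scalars. For self-adjoint $x$ this is half the diameter of the numerical range. Hence, along an exhausting net,
\begin{equation}\label{eq:isom}
\|\tau_\Lambda(a)\|\to\|a\|\quad(a\in A),\qquad \|\tau_\Lambda(a)\|_\circ\to\|a\|_\circ\quad(a\in A_\sa).
\end{equation}
Both limits are uniform on totally bounded sets.

\section{Compact quantum metric spaces}\label{sec:CQMS}

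\subsection{Lip-norms and distances}

A \emph{Lipschitz seminorm} on an operator system $X$ is a $*$-invariant seminorm $L:X\to[0,\infty]$ with dense domain and $L(1)=0$. Its \emph{Lip-ball} is $K=\{x\in X_\sa: L(x)\le1\}$. It is a \emph{Lip-norm} if
\[
d^L(\mu,\nu)=\sup_{x\in K}|\mu(x)-\nu(x)|
\]
metrizes the weak$^*$ topology of the state space $\cS(X)$. Equivalently, $K$ is totally bounded for $\|\cdot\|_\circ$ \cite{Rie98}. In that case $\ker L=\mathbb{C}1$, and the \emph{radius} is $\sup_{x\in K}\|x\|_\circ$.

Let $X,Y$ carry Lip-norms. Then $\dq(X,Y)$ is the infimum of the Hausdorff distances between their Lip-balls, over all embeddings of $X_\sa$ and $Y_\sa$ as order-unit subspaces of one order-unit space \cite[Proposition 4.7]{Li06}. The distance $\dop(X,Y)$ is the same infimum over all unital complete order embeddings into one operator system. It equals the complete Gromov--Hausdorff distance \cite[Theorem 3.7]{KL09}. The radii of $X$ and $Y$ differ by at most $\dq(X,Y)$.

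\subsection{Criterion for the convergence of compressions}

Fix an exhausting net $\cL$.

\begin{lemma}\label{lem:nuclear}
Let $j:A\to B$ be a nuclear ucp map into a unital $\mathrm{C}^*$-algebra. Let $C\subseteq A$ be totally bounded and let $\varepsilon>0$. For all sufficiently large $\Lambda\in\cL$ there is a ucp map $\theta:\cB(H_\Lambda)\to B$ with $\|\theta\tau_\Lambda(a)-j(a)\|\le\varepsilon$ for all $a\in C$.
\end{lemma}

\begin{proof}
We may assume that $C$ is finite and, by nuclearity, that $B$ is a matrix algebra. Extend $j$ to $\cB(H)$ by Arveson's theorem. By \cite[Corollary 1.6.3]{BO08} we may replace the extension by a normal ucp map $\rho$ that is close to it on $C$. Choose any state $\omega$ on $\cB(H_\Lambda)$ and put $\theta(y)=\rho\big(y+\omega(y)(1-P_\Lambda)\big)$. Since $\rho$ is normal with finite dimensional range, $\rho(P_\Lambda aP_\Lambda)\to\rho(a)$ and $\rho(1-P_\Lambda)\to0$ in norm.
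\end{proof}

The case $B=\mathbb{C}$ recovers the weak$^*$ density of the liftable states in $\cS(A)$, known from \cite{GEvS23,Lei24}.

\begin{proposition}\label{prop:criterion}
Let $L$ be a Lip-norm on $A$. For $\Lambda\in\cL$, let $L_\Lambda$ be a Lip-norm on $\AL$ with $L_\Lambda\circ\tau_\Lambda\le L$. Denote the Lip-balls by $K$ and $K_\Lambda$, and put
\[
\delta_\Lambda=\sup_{x\in K_\Lambda}\dist\big(x,\tau_\Lambda(K)\big).
\]
\begin{enumerate}
\item We have $\dq(\AL,A)\to0$ if and only if $\delta_\Lambda\to0$.
\item If $\delta_\Lambda\to0$ and $A$ is exact, then $\dop(\AL,A)\to0$.
\item If all $\Lambda\in\cL$ are finite and $\dop(\AL,A)\to0$, then $A$ is exact.
\end{enumerate}
\end{proposition}

\begin{proof}
For (2), let $j:A\to B=\cB(H)$ be the inclusion, which is nuclear. Let $\varepsilon>0$. As $K$ is totally bounded modulo scalars, Lemma~\ref{lem:nuclear} gives, for large $\Lambda$, a ucp map $\theta$ with $\|\theta\tau_\Lambda(a)-j(a)\|\le\varepsilon$ on $K$. The maps
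\[
\iota(a)=(j(a),\tau_\Lambda(a)),\qquad \iota_\Lambda(x)=(\theta(x),x)
\]
are unital complete order embeddings of $A$ and $\AL$ into $B\oplus\cB(H_\Lambda)$. For $a\in K$ we have $\tau_\Lambda(a)\in K_\Lambda$ and $\|\iota(a)-\iota_\Lambda\tau_\Lambda(a)\|\le\varepsilon$. Since $\iota_\Lambda$ is isometric, the Hausdorff distance between $\iota(K)$ and $\iota_\Lambda(K_\Lambda)$ is at most $\delta_\Lambda+\varepsilon$.

For the ``if'' part of (1), use instead the evaluation map $j:A\to B=\mathrm{C}(\cS(A))$. It is ucp, it is nuclear because $B$ is commutative, and it is an order embedding on $A_\sa$. The same argument gives $\dq(\AL,A)\le\delta_\Lambda+\varepsilon$ for large $\Lambda$.

Conversely, suppose that $\dq(\AL,A)\to0$ but $\delta_\Lambda>\varepsilon$ for cofinally many $\Lambda$. Call a set \emph{$t$-separated} if its points have mutual $\|\cdot\|_\circ$-distances greater than $t$. Let $N(t)<\infty$ be the largest size of a $t$-separated subset of $K$. The function $N$ is monotone and integer valued, so there are $0<t_1<t_2<\varepsilon$ with $N(t_1)=N(t_2)=:N$. Fix a $t_2$-separated subset of $K$ of size $N$. By \eqref{eq:isom}, its image in $K_\Lambda$ is $t_2$-separated for large $\Lambda$.

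Choose such a $\Lambda$ with $\delta_\Lambda>\varepsilon$ and $\dq(\AL,A)<(t_2-t_1)/2$. Some point of $K_\Lambda$ has distance greater than $\varepsilon$ from $\tau_\Lambda(K)=\tau_\Lambda(K)+\mathbb{R}1$. Adding it gives a $t_2$-separated subset of $K_\Lambda$ of size $N+1$. Embeddings of order-unit spaces preserve $\|\cdot\|_\circ$, so $K$ has a $t_1$-separated subset of size $N+1$. This is a contradiction.

Finally, a $\dop$-limit of operator subsystems of matrix algebras is $1$-exact \cite[Theorem 5.3]{KL09}, and a $1$-exact $\mathrm{C}^*$-algebra is exact \cite[Chapter 17]{Pis03}. This proves (3).
\end{proof}

\section{Peter--Weyl truncations of a compact quantum group}\label{sec:PW}

\begin{definition}\label{def:compatible}
Suppose that a Lip-norm $L_\Lambda$ on $\AL$ is given for each finite nonempty $\Lambda$, and that $L_{\Lambda'}\circ\tau_{\Lambda'}\le L_\Lambda$ whenever $\Lambda'\subseteq\Lambda$. For infinite $\Lambda$ put
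\[
L_\Lambda(x)=\sup\{L_{\Lambda'}(\tau_{\Lambda'}(x)):\Lambda'\subseteq\Lambda\text{ finite}\},
\]
and write $L_\infty=L_{\Irr}$. We call $(L_\Lambda)$ a \emph{compatible family} if $L_\infty$ is finite on $\cA$. The Lip-balls are denoted by $K_\Lambda$ and $K_\infty$.
\end{definition}

For finite $\Lambda$, the seminorm $L_\Lambda$ is continuous. So $L_\infty$ is a lower semicontinuous Lipschitz seminorm on $A$ with $L_\Lambda\circ\tau_\Lambda\le L_\infty$. Its kernel is $\mathbb{C}1$ by \eqref{eq:isom}.

\begin{definition}
A compatible family satisfies the \emph{tail condition} along an exhausting net $\cL$ if for every $\varepsilon>0$ there is a finite set $F\subseteq\Irr$ such that, for all sufficiently large $\Lambda\in\cL$,
\[
\dist\big(x,\tau_\Lambda(\cA_F)\big)\le\varepsilon\qquad\text{for all }x\in K_\Lambda.
\]
\end{definition}

The tail condition does not control the Lip-norm of the approximating element of $\cA_F$. This is what makes it checkable without positive multipliers. The next lemma recovers that control in the limit.

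\begin{lemma}\label{lem:ultra}
Assume the tail condition, and let $\cU$ be an ultrafilter containing the tails of $\cL$. For every bounded family $x_\Lambda\in K_\Lambda$ there is $a\in A_\sa$ with
\[
\lim_\cU\|x_\Lambda-\tau_\Lambda(a)\|=0,\qquad L_\infty(a)\le\lim_\cU L_\Lambda(x_\Lambda).
\]
\end{lemma}

\begin{proof}
Let $x$ be the class of $(x_\Lambda)$ in the ultraproduct of the algebras $\cB(H_\Lambda)$. By \eqref{eq:isom}, $\tau=(\tau_\Lambda)$ is a $*$-preserving isometry from $A$ into this ultraproduct.

Given $\varepsilon>0$, take $F$ as in the tail condition. For large $\Lambda$ choose $b_\Lambda\in\cA_F$ with $\|x_\Lambda-\tau_\Lambda(b_\Lambda)\|\le2\varepsilon$. Eventually $\|\tau_\Lambda(b)\|\ge\|b\|/2$ for all $b$ in the finite dimensional space $\cA_F$. Hence the $b_\Lambda$ are eventually bounded, and they converge along $\cU$ to some $b\in\cA_F$ with $\|x-\tau(b)\|\le2\varepsilon$. As $\tau(A)$ is closed, $x=\tau(a)$ for some $a\in A_\sa$.

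A finite set $\Lambda'$ is eventually contained in $\Lambda$, and $\tau_{\Lambda'}(x_\Lambda)\to\tau_{\Lambda'}(a)$ along $\cU$. Continuity of $L_{\Lambda'}$ and compatibility give $L_{\Lambda'}(\tau_{\Lambda'}(a))\le\lim_\cU L_\Lambda(x_\Lambda)$. Now take the supremum over $\Lambda'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be any compact quantum group and $(L_\Lambda)$ a compatible family. Let $\cL$ be an exhausting net along which the $L_\Lambda$ are Lip-norms, as is automatic for finite $\Lambda$. The following are equivalent:
\begin{enumerate}
\item[(a)] The tail condition holds along $\cL$.
\item[(b)] $L_\infty$ is a Lip-norm and $\lim_{\cL}\dq\big((\AL,L_\Lambda),(A,L_\infty)\big)=0$.
\end{enumerate}
If these hold and $A$ is exact, then
\[
\lim_{\Lambda\in\cL}\dop\big((\AL,L_\Lambda),(A,L_\infty)\big)=0.
\]
If all $\Lambda\in\cL$ are finite, then exactness is also necessary for this conclusion.
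\end{theorem}

\begin{proof}
Assume (a), and let $\varepsilon$ and $F$ be as in the tail condition. For $a\in K_\infty$, the first part of the proof of Lemma~\ref{lem:ultra}, applied to $x_\Lambda=\tau_\Lambda(a)$, gives $\dist(a,\cA_F)\le2\varepsilon$. So bounded subsets of $K_\infty$ are totally bounded. Suppose there were $a_n\in K_\infty$ with $\|a_n\|=\|a_n\|_\circ\to\infty$. A subsequence of $a_n/\|a_n\|$ would converge to some $a$ with $\|a\|_\circ=1$, and lower semicontinuity would give $L_\infty(a)=0$. This is impossible. Hence $K_\infty$ is totally bounded modulo scalars, and $L_\infty$ is a Lip-norm.

Next we show that $\delta_\Lambda\to0$ in Proposition~\ref{prop:criterion}, with $L=L_\infty$. Otherwise there are $\varepsilon>0$ and, for $\Lambda$ in a cofinal set, elements $x_\Lambda\in K_\Lambda$ at distance greater than $\varepsilon$ from $\tau_\Lambda(K_\infty)$. After subtracting scalars, $\|x_\Lambda\|=\|x_\Lambda\|_\circ$. Let $\cU$ contain this cofinal set and all tails. If $\lim_\cU\|x_\Lambda\|<\infty$, then Lemma~\ref{lem:ultra} contradicts the choice of $x_\Lambda$. If the limit is infinite, apply the lemma to $x_\Lambda/\|x_\Lambda\|$. The resulting $a$ has $L_\infty(a)=0$, so it is a scalar. This contradicts $\|x_\Lambda\|_\circ/\|x_\Lambda\|=1$. Thus $\delta_\Lambda\to0$, and Proposition~\ref{prop:criterion} yields (b) and the assertions on $\dop$.

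Conversely, (b) implies $\delta_\Lambda\to0$ by Proposition~\ref{prop:criterion}(1). Since $K_\infty$ is totally bounded modulo scalars, it lies within any prescribed distance of some $\cA_F$ with $F$ finite. This gives (a).
\end{proof}

\section{Induced Lip-norms}\label{sec:induced}

A Lip-norm $L$ on $A$ is \emph{regular} if it is finite on $\cA$. It is \emph{left invariant} if $L((\mu\otimes\id)\Delta(a))\le L(a)$ for all $a\in A$ and $\mu\in\cS(A)$. \emph{Right invariance} is defined with $\id\otimes\mu$, and \emph{bi-invariant} means both. Invariance on one side already implies regularity. Indeed, the domain of $L$ is then stable under $\Pi_\gamma$, so it contains a dense subspace of the finite dimensional space $\cA_\gamma$.

For regular $L$ and finite $\Lambda$, the Lip-norms of \cite{Li09,Lei24} are
\begin{equation}\label{eq:induced}
\begin{gathered}
L^\alpha_\Lambda(x)=\sup_{\phi\in\cS(\AL)}L\big((\phi\otimes\id)\alpha(x)\big),\qquad
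L^\beta_\Lambda(x)=\sup_{\phi\in\cS(\AL)}L\big((\id\otimes\phi)\beta(x)\big),\\
L^{\alpha,\beta}_\Lambda=\max\{L^\alpha_\Lambda,L^\beta_\Lambda\}.
\end{gathered}
\end{equation}

\begin{lemma}
Each of the three families in \eqref{eq:induced} is compatible.
\end{lemma}

\begin{proof}
The slices of $a\in\cA_F$ by states form a bounded subset of $\cA_F$. So the seminorms are finite, uniformly in $\Lambda$, at $\tau_\Lambda(a)$. States pull back under compression, which gives the compatibility inequality. If $x=\tau_\Lambda(a)$ and $L^\alpha_\Lambda(x)=0$, then all slices of $\alpha(x)$ are scalars. Hence $\alpha(x)=y\otimes1$ with $y=(\id\otimes h)\alpha(x)=h(a)1$, and $x$ is a scalar. The case of $\beta$ is symmetric.
\end{proof}

We extend these families to infinite $\Lambda$ as in Definition~\ref{def:compatible}. Leimbach uses \eqref{eq:induced} also for infinite $\Lambda$, which gives seminorms at least as large. For lower semicontinuous $L$ the two conventions agree, by weak$^*$ density of the states that come from finite truncations. In that case $L^\alpha_\infty(a)=\sup_{\mu\in\cS(A)}L((\mu\otimes\id)\Delta(a))$ is the averaged Lip-norm of \cite{Li09}.

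\subsection{The coamenable case}

\begin{theorem}\label{thm:coamenable}
Let $\G$ be coamenable, $L$ a Lip-norm on $A$, and $\cL$ any exhausting net.
\begin{enumerate}
\item If $L$ is regular, then $(\AL,L^\alpha_\Lambda)\to(A,L^\alpha_\infty)$ in $\dop$. The same holds for $L^\beta$ and $L^{\alpha,\beta}$.
\item Let $L$ be left invariant. Let $M_\Lambda$ be any Lipschitz seminorms on $\AL$ with $L^\alpha_\Lambda\le M_\Lambda$ and $M_\Lambda\circ\tau_\Lambda\le L$, for instance $M_\Lambda=L^\alpha_\Lambda$. Then the $M_\Lambda$ are Lip-norms, and $(\AL,M_\Lambda)\to(A,L)$ in $\dop$.
\end{enumerate}
\end{theorem}

For bi-invariant $L$, Leimbach's Lip-norms satisfy the inequalities in (2). So (2) contains \cite[Theorem 7.13]{Lei24}.

\begin{proof}
(1) We use the slice estimate of \cite{Li09,GEvS23,Lei24}. Let $x\in\AL_\sa$ with $L^\alpha_\Lambda(x)\le1$, and let $\mu\in\cS(A)$. If a state $\phi$ on $\AL$ comes from a finite subset of $\Lambda$, then
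\[
\big|\phi\big(x-(\id\otimes\mu)\alpha(x)\big)\big|=\big|(\epsilon-\mu)\big((\phi\otimes\id)\alpha(x)\big)\big|\le d^L(\epsilon,\mu).
\]
These states compute the norm of self-adjoint elements, so $\|x-(\id\otimes\mu)\alpha(x)\|\le d^L(\epsilon,\mu)$. For $\mu=h$ this gives $\|x\|_\circ\le d^L(\epsilon,h)$. For liftable $\mu$ we have $(\id\otimes\mu)\alpha(x)\in\tau_\Lambda(\cA_F)$, where the finite set $F$ depends only on $\mu$. By density of the liftable states, $d^L(\epsilon,\mu)$ can be made arbitrarily small. Hence every $L^\alpha_\Lambda$ is a Lip-norm and the tail condition holds.

As liftable states $\mu$ tend to $\epsilon$, the finite rank ucp maps $(\mu\otimes\id)\Delta$ tend pointwise to the identity. So $A$ is exact, and Theorem~\ref{thm:main} applies. The argument for $L^\beta$ is symmetric, and $L^{\alpha,\beta}$ has smaller Lip-balls.

(2) Let $K$ be the Lip-ball of $L$, and $K_\infty$ that of $L^\alpha_\infty$. Invariance gives $K\subseteq K_\infty$. If $a\in K_\infty$ and $\mu$ is liftable, then $(\mu\otimes\id)\Delta(a)\in K$. Letting $\mu\to\epsilon$ shows that $K$ is dense in $K_\infty$. The Lip-ball of $M_\Lambda$ is contained in that of $L^\alpha_\Lambda$, so $M_\Lambda$ is a Lip-norm. By (1) and Proposition~\ref{prop:criterion}(1), we get $\delta_\Lambda\to0$ for $L$ and $M_\Lambda$. Now apply Proposition~\ref{prop:criterion}(2).
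\end{proof}

\subsection{The non-coamenable case}

From now on, $\cL$ is an exhausting net of finite sets.

\begin{proposition}\label{prop:exact-range}
Let $L$ be a lower semicontinuous bi-invariant Lip-norm. Then $(\AL,L^{\alpha,\beta}_\Lambda)\to(A,L)$ in $\dq$ if and only if $L^{\alpha,\beta}_\infty=L$ on $A_\sa$ and the tail condition holds. The convergence holds in $\dop$ if and only if, in addition, $A$ is exact.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that convergence in $\dq$ forces $L^{\alpha,\beta}_\infty=L$ on $A_\sa$. Bi-invariance gives $L^{\alpha,\beta}_\infty\le L$. Let $b\in A_\sa$ with $L^{\alpha,\beta}_\infty(b)\le1$. By Proposition~\ref{prop:criterion}(1), there are $a_\Lambda$ in the Lip-ball $K$ of $L$ with $\|\tau_\Lambda(b-a_\Lambda)\|\to0$. The set $b-K$ is totally bounded modulo scalars, so \eqref{eq:isom} gives $\|b-a_\Lambda\|_\circ\to0$. Since $K=K+\mathbb{R}1$ is closed, $b\in K$.
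\end{proof}

\begin{theorem}\label{thm:converse}
Let $A$ be separable. Then $\G$ is coamenable if and only if $(\AL,L^{\alpha,\beta}_\Lambda)\to(A,L)$ in $\dq$ for every bi-invariant regular Lip-norm $L$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:coamenable}. Suppose that $\G$ is not coamenable. Then some $c\in\cA$ has universal norm $\|c\|_{\mathrm u}>\|c\|$. Put $b=c^*c$. Its spectrum in $A_{\mathrm u}$ contains its spectrum in $A$ and has a larger maximum. So $\|b\|_{\mathrm u,\circ}>\|b\|_\circ$, where $\|\cdot\|_{\mathrm u,\circ}$ is the distance to the scalars in $A_{\mathrm u}$. Choose a finite conjugation-invariant set $F$ with $b\in\cA_F$.

As $\Irr$ is countable, there is a proper function $w:\Irr\to[1,\infty)$ with $w(\bar\gamma)=w(\gamma)$. Put
\[
L_0(a)=\sum_{\gamma\ne\mathbf{1}}w(\gamma)\|\Pi_\gamma(a)\|,\qquad L(a)=L_0(a)+\|\Pi_F(a)\|_{\mathrm u,\circ}.
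\]
Both are lower semicontinuous Lipschitz seminorms, finite on $\cA$. They are bi-invariant, because slices by states commute with the $\Pi_\gamma$ and are ucp on both $A$ and $A_{\mathrm u}$. If $L_0(a)\le1$, then $a=\sum_\gamma\Pi_\gamma(a)$, and the part of the sum with $w(\gamma)\ge t$, $\gamma\neq\mathbf 1$, has norm at most $1/t$. Hence $L_0$ and $L$ are Lip-norms.

The multiplicative unitaries extend $\Delta$ to $*$-homomorphisms $A\to A\otimes A_{\mathrm u}$ and $A\to A_{\mathrm u}\otimes A$; see \cite[Section 3]{Lei24}. So for $\mu\in\cS(A)$, both slice maps of $\mu$ extend to ucp maps $A\to A_{\mathrm u}$. It follows that
\[
L^{\alpha,\beta}_\infty(b)\le L_0(b)+\|b\|_\circ<L(b).
\]
By Proposition~\ref{prop:exact-range}, the truncations do not converge to $(A,L)$.
\end{proof}

The following three examples show the range of behaviour outside the coamenable case.

\begin{example}
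For $\G=O_N^+$ with $N\ge3$, convergence to $(A,L)$ fails for every lower semicontinuous bi-invariant Lip-norm $L$. Let $u=(u_{ij})$ be the fundamental corepresentation. By \cite{BCZ09}, $\|u_{11}\|=\rho:=2/\sqrt{N+2}<1$. The maps $u\mapsto RuR'$ with $R,R'\in O_N$ preserve $h$, so they define automorphisms of $A$. Hence the real matrix $\mu(u)=(\mu(u_{ij}))$ has norm at most $\rho$ for all $\mu\in\cS(A)$.

For a real matrix $c$ put $a_c=\sum c_{ij}u_{ij}$, and let $m=\max_{\|c\|\le1}L(a_c)\in(0,\infty)$. The two slice maps of $\mu$ replace $c$ by $\mu(u)^{\mathsf T}c$ and by $c\,\mu(u)^{\mathsf T}$. Thus $L^{\alpha,\beta}_\infty(a_c)\le\rho m$ for $\|c\|\le1$. So $L^{\alpha,\beta}_\infty\neq L$ on $A_\sa$, and Proposition~\ref{prop:exact-range} applies.
\end{example}

\begin{example}
Let $\Gamma$ be a non-elementary hyperbolic group with balls $B_n$. Let $L(a)=\|[D,a]\|$, where $D$ is multiplication by the word length; this is a Lip-norm by \cite{OR05}. The compression $x$ of $\sum_{g\in B_{2n}}\lambda_g$ to $\ell^2(B_n)$ is the all-ones matrix, so $\|x\|_\circ=|B_n|/2$. Its slice by the state of a unit vector $\xi\in\ell^2(B_n)$ is $\lambda(\bar\xi)\lambda(\bar\xi)^*$. By rapid decay, $L$ is bounded on these slices by a polynomial in $n$. So the radii of $(A^{(B_n)},L^{\alpha,\beta}_{B_n})$ grow exponentially.
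\end{example}

\begin{example}\label{ex:groups}
Let $\Gamma$ be any countable group, and let $w(g)=w(g^{-1})>0$ satisfy $\sum_g1/w(g)<\infty$. Then $L(a)=\sup_{g\ne e}w(g)|a_g|$, where $a_g$ are the Fourier coefficients, is a lower semicontinuous bi-invariant Lip-norm. For $x=\sum_{g\in\Lambda\Lambda^{-1}}x_g\tau_\Lambda(\lambda_g)$ we have
\[
L^{\alpha,\beta}_\Lambda(x)=\sup_{g\in\Lambda\Lambda^{-1}\setminus\{e\}}w(g)|x_g|\,\nu_\Lambda(g),
\]
where $\nu_\Lambda(g)$ is the numerical radius of $\tau_\Lambda(\lambda_g)$. It lies in $[1/2,1]$ and tends to $1$ as $\Lambda$ grows. Hence $L^{\alpha,\beta}_\infty=L$. Moreover $|x_g|\le2/w(g)$ for $g\ne e$ on the Lip-ball, which gives the tail condition.

So the truncations always converge to $(A,L)$ in $\dq$, and they converge in $\dop$ if and only if $\mathrm{C}^*_{\mathrm r}(\Gamma)$ is exact. For non-exact groups \cite{Osa20}, the two kinds of convergence differ.
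\end{example}

\section{Lip-norms given by multipliers}\label{sec:mult}

For a function $m:\Irr\to\mathbb{C}$, let $T_m=\sum_\gamma m(\gamma)\Pi_\gamma$ on $\cA$. Let $\|m\|_\cb\in[0,\infty]$ be its completely bounded norm for the operator space structure of $A$. We write $\mathcal{M}_0$ for the closure of the finitely supported functions in the Banach space $\{m:\|m\|_\cb<\infty\}$.

\begin{lemma}\label{lem:transfer}
For finite $\Lambda$, the formula $T_m\tau_\Lambda(a)=\tau_\Lambda(T_ma)$, $a\in\cA$, defines a map on $\AL$. Its norm is at most $\|m\|_\cb$.
\end{lemma}

\begin{proof}
We have $\alpha\tau_\Lambda(T_ma)=(\id\otimes T_m)\alpha\tau_\Lambda(a)$, and $\alpha$ is isometric.
\end{proof}

A \emph{weight} is a function $w:\Irr\to[0,\infty)$ with $w(\bar\gamma)=w(\gamma)$ that vanishes exactly at the trivial class. We let $w^{-1}$ be $0$ at that class and $1/w$ elsewhere. Following \cite{Toy23}, where $w$ is a power of a word length, put
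\[
L^w_\Lambda(x)=\|T_wx\|\qquad(x\in\AL,\ \Lambda\text{ finite}).
\]
This is a compatible family, and $L^w_\infty(a)=\|T_wa\|$ for $a\in\cA$.

\begin{proposition}\label{prop:mult}
If $w^{-1}\in\mathcal{M}_0$, then $L^w_\infty$ is a Lip-norm and $(\AL,L^w_\Lambda)\to(A,L^w_\infty)$ in $\dq$. The convergence holds in $\dop$ if and only if $A$ is exact.
\end{proposition}

\begin{proof}
Let $m$ have finite support. For $x=\tau_\Lambda(a)$, Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:jackson}
\|x-h(a)1-T_mT_wx\|=\|T_{w^{-1}-m}T_wx\|\le\|w^{-1}-m\|_\cb\,L^w_\Lambda(x).
\end{equation}
So the tail condition holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:mult}, $K_\infty\cap\cA$ is dense in $K_\infty$. So the limit is the closure of the Lip-norm $\|T_w\cdot\|$ on $\cA$, as in \cite{Toy23}. To see this, let $a\in K_\infty$. The operators $T_w\tau_\Lambda(a)$ are the compressions of one self-adjoint contraction $y$. It commutes with right multiplication by $\cA$, so $y\in A''$. Kaplansky's theorem gives self-adjoint contractions $y_i\in\cA$ converging strongly to $y$. Then $\Pi_\gamma(y_i)\to w(\gamma)\Pi_\gamma(a)$ for all $\gamma$. The elements $a_i=h(a)1+T_{w^{-1}}y_i$ satisfy $L^w_\infty(a_i)\le1+|h(y_i)|\to1$. Approximating $w^{-1}$ by $m$ and using \eqref{eq:jackson} shows that $a_i\to a$.
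\end{remark}

\begin{corollary}\label{cor:every}
Every compact quantum group with separable $A$ has a weight for which the conclusions of Proposition~\ref{prop:mult} hold.
\end{corollary}

\begin{proof}
Choose $w$ with $\sum_{\gamma\ne\mathbf{1}}\|\Pi_\gamma\|_\cb/w(\gamma)<\infty$.
\end{proof}

\subsection{The case of hyperbolic groups and free orthogonal quantum groups}

The irreducible corepresentations of $O_N^+$ are indexed by $k\in\mathbb{N}_0$, and the length of the $k$-th one is $k$.

\begin{theorem}\label{thm:hyperbolic}
Let $\G$ be the dual of a hyperbolic group with any word length $\ell$, or let $\G=O_N^+$, $N\ge3$, with its length $\ell$. For every $s>0$, the seminorm $L^{\ell^s}_\infty$ is a Lip-norm, and along every exhausting net of finite sets
\[
\dop\big((\AL,L^{\ell^s}_\Lambda),(A,L^{\ell^s}_\infty)\big)\to0.
\]
\end{theorem}

\begin{proof}
Let $p_k$ be the indicator function of $\{\ell=k\}$. We claim that there are constants $C,d$ with
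\begin{equation}\label{eq:H}
\|p_k\|_\cb\le C(k+1)^d\quad(k\ge0),\qquad\|e^{-t\ell}\|_\cb\le C\quad(t>0).
\end{equation}
For hyperbolic groups, both bounds are due to Ozawa \cite[Theorem 1]{Oza08}. For $O_N^+$, the first is due to Freslon \cite{Fre13}, and it implies the second for $t$ bounded away from $0$. For small $t$, write $N=2\cosh\vartheta$. Brannan \cite{Bra12} showed that
\[
b_t(k)=\frac{\sinh((k+1)(\vartheta-t))}{\sinh(\vartheta-t)}\cdot\frac{\sinh\vartheta}{\sinh((k+1)\vartheta)}
\]
defines a ucp multiplier. With $c_t=e^{-t}\sinh\vartheta/\sinh(\vartheta-t)$, which tends to $1$ as $t\to0$, we have
\[
b_t(k)=c_te^{-tk}\,\frac{1-e^{-2(k+1)(\vartheta-t)}}{1-e^{-2(k+1)\vartheta}}=c_te^{-tk}+O(e^{-\vartheta k}),
\]
uniformly for $t\le\vartheta/2$. By the first bound in \eqref{eq:H}, the error term has bounded cb norm. This proves the claim.

By \eqref{eq:H}, $e_t=\sum_{k\ge1}e^{-tk}p_k$ is a continuous function from $(0,\infty)$ to $\mathcal{M}_0$. It is bounded, and its norm is $O(e^{-t})$ as $t\to\infty$. Hence $\int_0^\infty t^{s-1}e_t\,dt$ converges in $\mathcal{M}_0$. Pointwise, this integral is a positive constant times $(\ell^s)^{-1}$, so $(\ell^s)^{-1}\in\mathcal{M}_0$. Also, the multipliers $e^{-t\ell}\in\mathcal{M}_0$ are uniformly bounded and tend pointwise to $1$ as $t\to0$. So $A$ has the completely bounded approximation property and is exact. Apply Proposition~\ref{prop:mult}.
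\end{proof}

\subsection{The case of a group with rapid decay}

If a finitely generated group has rapid decay, then $\|T_{\ell^s}\cdot\|$ is a Lip-norm on its group algebra for large $s$ \cite{Toy23}. We show that the truncations to balls can nevertheless diverge.

Let $\mathbb{F}_3$ be free on $c_0,c_1,d$, and let $\Gamma=\mathbb{F}_3\times\mathbb{F}_3\times\mathbb{Z}/2$. This group is exact and has rapid decay \cite{Haa79,Jol90}. Its standard word length satisfies \eqref{eq:H}, because these bounds pass to sums of lengths on finite products. So for that length the proof of Theorem~\ref{thm:hyperbolic} gives convergence for all $s>0$.

Now enlarge the standard generating set by the elements
\begin{equation}\label{eq:gens}
(c_idc_jd,e,0),\qquad(e,c_idc_jd,0),\qquad(dc_i,dc_j,ij)\qquad(i,j\in\{0,1\})
\end{equation}
and their inverses. Let $\ell$ be the resulting word length and $B_R$ its balls. For $u,v\in\{0,1\}^n$ put
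\[
[u]=dc_{u_1}dc_{u_2}\cdots dc_{u_n},\qquad g_{u,v}=([u],[v],0),\qquad u\cdot v=\sum_iu_iv_i.
\]

\begin{lemma}\label{lem:length}
We have $\ell(g_{u,v})=n$ if $u\cdot v$ is even, and $\ell(g_{u,v})=n+1$ otherwise. For even $n\ge2$, the elements $([u],e,0)$ and $(e,[v],0)$ have length at most $n/2+3$.
\end{lemma}

\begin{proof}
A product of $n$ generators of the third kind in \eqref{eq:gens} equals $([u],[v],u\cdot v)$. Multiplying by $(e,e,1)$ if necessary gives the upper bounds on $\ell(g_{u,v})$.

Let $\chi:\Gamma\to\mathbb{Z}$ be the homomorphism sending each of $c_0,c_1,d$, in either factor, to $1$. Then $\chi(g_{u,v})=4n$. On generators $\chi\le4$, with equality only for those listed in \eqref{eq:gens}. So $\ell(g_{u,v})\ge n$, and an expression of length $n$ uses only those elements, with no cancellation. Both $[u]$ and $[v]$ begin with $d$, so the first generator is of the third kind. By induction they all are, which forces $u\cdot v$ to be even.

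Finally, $[u]$ consists of the letter $d$, then $n/2-1$ blocks $c_idc_jd$, and then three more letters.
\end{proof}

\begin{theorem}\label{thm:RD}
For every $s>0$ there is $c>0$ such that, for all integers $R\ge6$, the radius of $(A^{(B_R)},L^{\ell^s}_{B_R})$ is at least $c\,2^{R/2}R^{-s-3}$. In particular, no subsequence of these truncations converges in $\dq$.
\end{theorem}

\begin{proof}
Put $n=2R-6$ and $\tau=\tau_{B_R}$. Write $i'=n+1-i$ and $Q(u)=\sum_{i\le n/2}u_iu_{i'}$. Define
\[
\sigma(u,v)=(-1)^{u\cdot v+Q(u)+Q(v)},\qquad b=\sum_{u,v}\sigma(u,v)\lambda_{g_{u,v}},\qquad x=\tau\big(T_{(\ell^s)^{-1}}b\big).
\]
Then $L^{\ell^s}_{B_R}(x)=\|\tau(b)\|$.

\emph{Lower bound for $\|x\|_\circ$.} By Lemma~\ref{lem:length}, the orthogonal unit vectors
\[
\xi=2^{-n/2}\sum_v(-1)^{Q(v)}\delta_{(e,[v]^{-1},0)},\qquad\eta=2^{-n/2}\sum_u(-1)^{Q(u)}\delta_{([u],e,0)}
\]
lie in $\ell^2(B_R)$. At least half of the $4^n$ pairs $(u,v)$ have $u\cdot v$ even. Therefore
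\begin{equation}\label{eq:lower}
\|x\|_\circ\ge\langle x\xi,\eta\rangle=2^{-n}\sum_{u,v}\frac{(-1)^{u\cdot v}}{\ell(g_{u,v})^s}\ge2^{n-1}\big(n^{-s}-(n+1)^{-s}\big).
\end{equation}

\emph{Decomposition of $b$.} We split according to the number of cancellations, as in \cite{Haa79,Buc99}. Let $|\cdot|$ be the standard length on $\mathbb{F}_3$. For $q\in\mathbb{F}_3$, define $C(q)$ on $\ell^2(\mathbb{F}_3)$ by $C(q)\delta_t=\delta_{qt}$ if $|qt|=|q|+|t|$, and $C(q)\delta_t=0$ otherwise. Then
\[
\lambda_q=\sum_{j=0}^{|q|}C(q')C(q''^{-1})^*,
\]
where $q=q'q''$ is the reduced factorization with $|q''|=j$. Doing this in both free factors gives $b=\sum_{j,k=0}^{2n}b_{jk}$.

Words of equal length give partial isometries $C(q)$ with orthogonal ranges. Hence $\|b_{jk}\|\le\|M_{jk}\|$, where $M_{jk}$ is the scalar matrix with entries $\sigma(u,v)$ arranged as follows. Its rows are indexed by the prefixes of $[u]$ and $[v]$ of lengths $2n-j$ and $2n-k$, and its columns by the remaining suffixes. Equivalently, the rows are indexed by the bits $u_1,\dots,u_{r_1},v_1,\dots,v_{r_2}$, where $r_1=\lfloor n-j/2\rfloor$ and $r_2=\lfloor n-k/2\rfloor$, and the columns by the other bits.

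Every $(t_1,t_2,z)\in B_R$ satisfies $|t_1|+|t_2|\le4R=2n+12$. The operator $b_{jk}$ annihilates basis vectors with $|t_1|+|t_2|<j+k$, and its range is supported where $|t_1|+|t_2|\ge4n-j-k$. So $\tau(b_{jk})=0$ unless $|j+k-2n|\le12$. In the remaining cases $|r_1+r_2-n|\le7$, and thus
\begin{equation}\label{eq:cut}
\min\{r_1,r_2\}\le n/2+3,\qquad\max\{r_1,r_2\}\ge n/2-3.
\end{equation}

\emph{Upper bound for $\|M_{jk}\|$.} The matrix $M_{jk}$ is the tensor product, over $i\le n/2$, of matrices in the four bits $u_i,v_i,u_{i'},v_{i'}$ with entries
\[
(-1)^{u_iv_i+v_iv_{i'}+v_{i'}u_{i'}+u_{i'}u_i}.
\]
Each factor has Hilbert--Schmidt norm $4$. Let $i\le n/2-3$. By \eqref{eq:cut}, one of $u_i,v_i$ is a row bit and one of $u_{i'},v_{i'}$ is a column bit. The four monomials in the exponent form a cycle, so one of them joins a row bit to a column bit. Up to signs of rows and columns, the factor is therefore $\big((-1)^{\zeta^{\mathsf T}S\zeta'}\big)_{\zeta,\zeta'}$ for a nonzero matrix $S$ over $\mathbb{Z}/2$. It has $2^{\operatorname{rank}S}$ distinct rows, which are mutually orthogonal and occur equally often. So its norm is $4\cdot2^{-\operatorname{rank}S/2}\le4/\sqrt2$.

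Multiplying the bounds gives $\|M_{jk}\|\le2^n2^{-(n/2-3)/2}\le3\cdot2^{3n/4}$. Hence
\[
L^{\ell^s}_{B_R}(x)\le3(2n+1)^2\,2^{3n/4}.
\]
The real and imaginary parts of $x$ obey the same bound, and one of them has distance at least $\|x\|_\circ/2$ from the scalars. Comparing with \eqref{eq:lower}, the radius is at least a positive constant times $2^{n/4}n^{-s-3}$. Since $n=2R-6$, the theorem follows.
\end{proof}

\end{document}
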